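# A divisor-type condition for the well-posedness of the periodic quintic NLS in $L^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mass-critical Schrödinger equation on the circle with data in the critical space $L^2$, where well-posedness has been open since Bourgain's work of 1993. We reduce the problem to a counting inequality for finite sets of integers. The inequality bounds a moment of order $2+\eta$ of a divisor-type function, and it is known for $\eta=0$. If it holds for one $\eta>0$, then the flow extends continuously to $L^2$: locally in time for all data in the defocusing case, and globally for small data of either sign. We do not prove the inequality for arbitrary sets, so the result is conditional.

## 1. Introduction

Bourgain [1] proved that the equation
$$i\partial_tu+\partial_x^2u=\mu|u|^4u,\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z,\quad \mu=\pm1,\tag{1}$$
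is locally well-posed in $H^s(\mathbb T)$ for every $s>0$. At $s=0$ the $L^6$ Strichartz estimate fails by a logarithm. A wave made of $n$ Fourier modes can therefore evolve nonlinearly at the rate $\log n$, and no fixed point argument in $L^2$ is possible.

This does not exclude continuous dependence. What matters is whether an error created in a wave with very many modes can reach a wave with few modes in a short time. We show that this is an arithmetic question. For finite sets $A_1,A_2,A_3\subset\mathbb Z$ put
$$r(z,m)=\#\{(k_1,k_2,k_3)\in A_1\times A_2\times A_3:\ k_1-k_2+k_3=z,\ (k_1-k_2)(k_3-k_2)=m\}.$$

**Hypothesis (H).** *There are $\eta>0$ and $C_0$ such that, for all finite $A_1,A_2,A_3\subset\mathbb Z$,*
$$\sum_{z\in\mathbb Z}\sum_{m\ne0}r(z,m)^{2+\eta}\le C_0\,|A_1||A_2||A_3|\,\log^{C_0}\big(2+|A_1||A_2||A_3|\big).$$

For $\eta=0$ this follows from Plancherel's theorem, Hölder's inequality and the sharp $L^6$ estimate of [6, 12]. Our results are the following.

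- Under (H), the defocusing equation is locally well-posed in $L^2$ for data of any size.
- Under (H), both equations are globally well-posed for small data in $L^2$.
- The inequality in (H) holds, for every $\eta$, for sets of polylogarithmic density in an arithmetic progression.

We have not been able to prove (H) for arbitrary sets. Thus this note falls short of settling the $L^2$ problem. It removes the analytic part of that problem, and shows that any failure of continuity in the cases above would produce a counterexample to (H).

We measure the difference of two solutions in $\ell^p$ on the Fourier side, with $p>2$ increasing in time. On a time interval of length $1/J$ only $2^{O(J)}$ modes matter. Each term of the Duhamel expansion of the difference is small on $\ell^2$, and by (H) it loses only powers of $J$ on a fixed $\ell^{p_0}$. By interpolation the expansion converges for $p-2\sim1/\log J$. Each time step then lowers $J$ by $O(\log J)$, and the divergence of $\int dJ/(J\log J)$ closes the argument.

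### 1.1 Connection with previous results

Christ, Colliander and Tao [3] conjectured well-posedness of (1) for all $s\ge0$. Kishimoto [11] showed that the flow cannot be $C^5$ at $s=0$. Dodson [7] suggested that the $L^2$ ill-posedness found by Herr and Kwak for the cubic equation on $\mathbb T^2$ also occurs for (1). We claim only continuity of the flow, which is compatible with the failure of uniform continuity.

The sharp $L^6$ loss for arbitrary frequency sets is due to Deng, Fan, Guo, Guo and Luo [6] and to Li and Yung [12]; see also [5]. Global well-posedness for all $s>0$ was proved by Skouloudis and Yu [13] for small mass, and by Xu, Yang and Zhang [14] for all defocusing data. The short-time estimate of [14] is our main input.

Logarithmic time steps come from Herr and Kwak [10], and the final iteration is an Osgood argument in the manner of Yudovich [15]. Renormalised equations in Fourier–Lebesgue spaces were used for the cubic problem in [8, 9]. As in Bravin and Vega [2], we work directly with the $\ell^p$-valued sequence of coefficients and expand it in Fourier series in time.

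## 2. Well-posedness results for initial data in $L^2$

We give $\mathbb T$ its probability measure and write $L^q(I)=L^q(I\times\mathbb T)$. For a sequence $f$ we set
$$\|f\|_\theta=\|f\|_{\ell^p},\qquad \frac1p=\frac12-\theta .$$
These norms decrease as $\theta$ increases, and $\|f\|_\theta\le\|f\|_0^{1-2\theta}\|f\|_{\ell^\infty}^{2\theta}$ for $0\le\theta\le\frac12$. To a time-dependent sequence $a$ we associate
$$Ea(t,x)=\sum_ka_k(t)e^{i(kx-k^2t)},$$
and we call $a$ smooth if $Ea$ is smooth.

**The renormalised system.** Let $n\in\{3,5\}$ and let $\mathbf k\in\mathbb Z^{n+1}$ satisfy $k_1-k_2+\dots-k_{n+1}=0$. Put $\Omega(\mathbf k)=k_1^2-k_2^2+\dots-k_{n+1}^2$ and $c(\mathbf k)=\sum_\pi(-1)^{|\pi|}$. The sum runs over all partial matchings $\pi$, including the empty one, between odd and even positions such that matched entries are equal. Define
$$N_{n,\Omega}(f_1,\dots,f_n)(k)=\sum_{k_{n+1}=k,\ \Omega(\mathbf k)=\Omega}c(\mathbf k)f_1(k_1)\overline{f_2(k_2)}\cdots f_n(k_n),\qquad \mathcal N_n=\sum_\Omega e^{-i\Omega t}N_{n,\Omega}.$$
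If $v=Ea$, $M_v=\|v\|_{L^2}^2$ and $P_v=\|v\|_{L^4}^4$, counting matchings gives
$$E\mathcal N_3(a)=|v|^2v-2M_vv,\qquad E\mathcal N_5(a)=|v|^4v-6M_v|v|^2v-3P_vv+12M_v^2v.$$
For a parameter $m\ge0$ consider
$$i\dot a=\mu F_m(a),\qquad F_m(a)=\mathcal N_5(a)+6m\,\mathcal N_3(a).\tag{2}$$
When $m=\|a\|_0^2$, this is equivalent to (1) through
$$u(t)=\exp\Big(-3i\mu\int_0^t\|Ea(s)\|_{L^4}^4\,ds\Big)Ea(t).\tag{3}$$
For general $m$, system (2) is, up to a time-dependent phase, the equation with nonlinearity $\mu|u|^4u+6\mu(m-M_u)|u|^2u$. Hence $\|a\|_0$ is conserved. By conservation of energy, smooth solutions are global if $\mu=1$ or if the mass is small.

**Strichartz estimates.** We use [14, Theorem 1.2(i)]: for every finite $S\subset\mathbb Z$, every interval $I$ and every constant sequence $f$,
$$\|E(1_Sf)\|_{L^6(I)}^6\le C\big(1+|I|\log(2+|S|)\big)\|f\|_0^6 .$$
Let $|S|\le2^{9j}$ and $|I|\le1/j$, let $t_0$ be an endpoint of $I$, and let $h(t)=1_S\big(f+\int_{t_0}^tF\big)$. Duality and the Christ–Kiselev lemma [4] give
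$$\sup_I\|h\|_0+\|Eh\|_{L^6(I)}\le C\big(\|f\|_0+\|EF\|_{L^{6/5}(I)}\big).\tag{4}$$
Each matching contributes to $E\mathcal N_n$ a product in which some groups of factors are replaced by their spatial means. So Hölder's inequality gives
$$\|E\mathcal N_n(a^1,\dots,a^n)\|_{L^{6/5}(I)}\le C|I|^{(5-n)/6}\prod_l\|Ea^l\|_{L^6(I)}.\tag{5}$$

**Two norms in time.** On a compact interval $I_0\subset[0,1]$ set
$$\|a\|_{\mathcal A_\theta}=\inf\Big\{\sum_{\tau\in\mathbb Z}\|f_\tau\|_\theta:\ a(t)=\sum_\tau e^{i\tau t}f_\tau\text{ on }I_0\Big\},\qquad
\|F\|_{\mathcal B_\theta}=\sup_{\tau\in\mathbb Z,\ t_0\in I_0}\Big\|\int_{t_0}^te^{-i\tau s}F(s)\,ds\Big\|_{\mathcal A_\theta}.$$
The first norm dominates $\sup_t\|a(t)\|_\theta$, and neither norm increases under restriction to a set of modes. We use two elementary facts:
$$\Big\|f\int_{t_0}^te^{i\omega s}ds\Big\|_{\mathcal A_\theta}\le \frac{C\|f\|_\theta}{\langle\omega\rangle}\quad(\omega\in\mathbb Z),\qquad \sum_{\omega\in W}\frac1{\langle\omega\rangle}\le C\log(2+|W|)\quad (W\subset\mathbb Z).\tag{6}$$
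For $\omega=0$ the first holds because $t|_{[0,1]}$ has a smooth $2\pi$-periodic extension.

**Theorem 1.** *Assume* (H).

- *(Local well-posedness.) Let $\mu=1$ and $u_0\in L^2(\mathbb T)$. There are $T>0$ and an open neighbourhood $\mathcal U$ of $u_0$ such that the solution map of (1), defined on smooth data, has a unique continuous extension $\mathcal U\to C([-T,T];L^2)$. The extension conserves mass.*
- *(Global well-posedness for small data.) There is $\varepsilon_0>0$ such that, for $\mu=\pm1$, the same holds for every $T$ with $\mathcal U=\{\|u_0\|_{L^2}<\varepsilon_0\}$.*

The proof occupies Section 3.

### 2.1 Sets for which the counting inequality holds

**Proposition 1.** *Let $A_1,A_2,A_3$ be non-empty subsets of an arithmetic progression of length $N\ge2$, and put $\rho=|A_1||A_2||A_3|/N^3$. For all $q\ge2$ and $0<\sigma<1$ there is $C=C(q,\sigma)$ such that*
$$\sum_z\sum_{m\neq0}r(z,m)^q\le C\rho^{-\sigma}|A_1||A_2||A_3|\log^C(2+N).$$
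*For arbitrary sets,* (H) *cannot hold with $\eta>1$.*

This is proved in Section 4.

## 3. Proof of Theorem 1

We assume (H) throughout this section, and constants may depend on $\eta$ and $C_0$. The hypothesis enters only through the first lemma.

**Lemma 1.** *There are $\theta_0\in(0,\frac16]$ and $C_1$ with the following property. Let $n\in\{3,5\}$ and $J\ge2$, and let each of $a^1,\dots,a^n$ be supported on at most $2^J$ modes. For $0\le\theta\le\theta_0$ and $1\le i\le n$,*
$$\|\mathcal N_n(a^1,\dots,a^n)\|_{\mathcal B_\theta}\le J^{C_1}\|a^i\|_{\mathcal A_\theta}\prod_{l\ne i}\|a^l\|_{\mathcal A_0}.$$

Parameters are chosen in the following order. Given $M\ge1$, we fix a small $\delta=\delta(M)$ and put $\varepsilon=c_0\delta$, where $c_0$ is a small absolute constant. Given also $K\ge0$, we fix a large integer $j_0=j_0(M,K)\ge M+K$.

A smooth solution $a$ of (2) on $I_0=[t_1,t_2]\subset[0,1/j_0]$ is *admissible* if $m\le M$, $\|a\|_0^2\le M$, and $\|1_{|k|>K}\,a(t_*)\|_0\le\varepsilon$ for some $t_*\in I_0$. We write
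$$G_\tau=\int_{I_0}e^{-i\tau t}\dot a(t)\,dt,\qquad\tau\in\mathbb Z.$$

**Lemma 2.** *An admissible solution has the following properties for every $j\ge j_0$.*

- *(a$_j$) $\#\{(k,\tau):|G_\tau(k)|>2^{-j}\}\le2^{7j}$.*
- *(b$_j$) $\|1_SG_\tau\|_0\le j$ for all $\tau$ and all $|S|\le2^{8j}$.*
- *(c$_j$) $\|E(1_Sa)\|_{L^6(I)}\le\delta$ for all $|S|\le2^{8j}$ and all intervals $I\subset I_0$ with $|I|\le1/j$.*

*Moreover, $\|1_{|k|>K}\,a(t)\|_0^2$ varies by at most $\varepsilon^2/2$ on $I_0$.*

**Lemma 3.** *For every $\gamma>0$ there is $\gamma'>0$ such that two admissible solutions $a,\tilde a$ on $I_0$, with parameters $m,\tilde m$, satisfy for every $t_0\in I_0$*
$$\|a(t_0)-\tilde a(t_0)\|_{\ell^\infty}+|m-\tilde m|\le\gamma'\quad\Longrightarrow\quad\sup_{I_0}\|a-\tilde a\|_{\ell^\infty}\le\gamma .$$

**Lemma 4.** *If admissible solutions $a^\nu$ converge in $C(I_0;\ell^2)$, then $\int_{t_1}^t\|Ea^\nu\|_{L^4}^4\,ds$ converges uniformly on $I_0$.*

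*Proof of Theorem 1.* Choose $M\ge1$ with $\|u_0\|_{L^2}^2<M$, and then $K$ with $\|1_{|k|>K}\hat u_0\|_0<\varepsilon/2$. Let $\mathcal U$ be the open set defined by these two inequalities. Put $T=1/j_0$ and $I_0=[0,T]$.

Let smooth data $\phi^\nu\in\mathcal U$ converge in $L^2$ to $\phi\in\mathcal U$. Let $a^\nu$ solve (2) with datum $\hat\phi^\nu$ and $m_\nu=\|\phi^\nu\|_{L^2}^2$. By Lemma 3, $a^\nu$ converges in $C(I_0;\ell^\infty)$ to some $a$. Fatou's lemma and Lemma 2 give
$$\|a(t)\|_0\le\|\phi\|_{L^2},\qquad\|1_{|k|>K}\,a(t)\|_0\le\varepsilon .$$

We claim that no mass is lost. Fix $t$, and let $\tilde a^\nu$ solve (2) with parameter $m_\nu$ and $\tilde a^\nu(t)=1_{|k|\le \nu}\,a(t)$. These solutions are admissible, and $\|\tilde a^\nu(t)-a^\nu(t)\|_{\ell^\infty}\to0$. By Lemma 3, $\tilde a^\nu(0)\to\hat\phi$ in $\ell^\infty$. Hence
$$\|\phi\|_{L^2}\le\liminf\|\tilde a^\nu(0)\|_0=\|a(t)\|_0 .$$

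If $t_\nu\to t$, then $a^\nu(t_\nu)\to a(t)$ coordinatewise and the $\ell^2$ norms converge. So the convergence is strong. Therefore $a^\nu\to a$ in $C(I_0;\ell^2)$. By Lemma 4 and (3), the solutions of (1) with data $\phi^\nu$ converge in $C(I_0;L^2)$.

This holds for every approximating sequence, so the solution map has a unique continuous extension to $\mathcal U$. Negative times follow from the symmetry $u\mapsto\bar u(-t)$.

For small data take $M=1$, $K=0$, and $\varepsilon_0\le\varepsilon/2$ so small that smooth solutions are global. Then $T$ is independent of the datum and the ball is invariant, so the result can be iterated. ∎

### 3.1 Proof of the lemmas

#### 3.1.1 Proof of Lemma 1

We first show that, uniformly in $\Omega$, sequences supported on at most $2^J$ modes satisfy
$$\|N_{n,\Omega}(f_1,\dots,f_n)\|_\theta\le J^C\|f_i\|_\theta\prod_{l\ne i}\|f_l\|_0.\tag{7}$$
The coefficient $c(\mathbf k)$ is bounded, and it factors over the distinct values taken by $\mathbf k$. It vanishes if some value occurs exactly once at an odd position and exactly once at an even position.

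*The cubic term.* Here $\Omega=-2(k_1-k_2)(k_3-k_2)$. If $\Omega\ne0$, any two entries of $\mathbf k$ determine it in at most two ways. If $\Omega=0$ and $c(\mathbf k)\ne0$, all entries are equal. Regard $N_{3,\Omega}$ as an operator acting on $f_i$. By Cauchy–Schwarz, its absolute row and column sums are at most $C\prod_{l\neq i}\|f_l\|_0$. Schur's test gives (7).

*The quintic term.* By duality it suffices to bound $\sum\prod_{l=1}^6|f_l(k_l)|$ over the tuples with $c(\mathbf k)\ne0$ and $\Omega(\mathbf k)=\Omega$. Here $\|f_6\|_{-\theta}=1$, and $f_6$ has at most $2^{5J}$ modes.

Suppose first that an entry at an odd position equals one at an even position. Their common value $y$ must occur at a third position. Cancelling the pair leaves a cubic configuration with one entry equal to $y$.

- If $\Omega=0$, then $c(\mathbf k)\ne0$ forces all six entries to be equal.
- If $\Omega\ne0$ and $y$ is fixed, any one of the other three entries determines the rest in at most two ways.

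In both cases Hölder's inequality bounds the contribution by $C\prod_l\|f_l\|_{\ell^3}$. This suffices because $\theta\le1/6$.

It remains to estimate the sum $\Lambda$ over tuples with no such coincidence. Put
$$\mathcal T(f,g,h)(z,m)=\sum|f(k_1)g(k_2)h(k_3)|,\qquad m\ne0,$$
where the sum is over $k_1-k_2+k_3=z$ and $(k_1-k_2)(k_3-k_2)=m$. Let $q=2+\eta$. A sequence $f$ with at most $2^{5J}$ modes is dominated by a sum of $O(J)$ multiples of indicator functions, each of $\ell^q$ norm at most $2\|f\|_{\ell^q}$. So (H) gives
$$\|\mathcal T(f,g,h)\|_{\ell^p}\le J^C\|f\|_{\ell^p}\|g\|_{\ell^p}\|h\|_{\ell^p}\tag{8}$$
for $p=q$. The case $p=1$ is trivial, and interpolation gives $p=q'$.

Let $\mathsf S$ consist of two odd positions and one even position. We have
$$k_1^2-k_2^2+k_3^2=z^2-2(k_1-k_2)(k_3-k_2).$$
Thus $\Lambda$ is at most the pairing of $\mathcal T$, formed from the positions in $\mathsf S$, with a translate in $m$ of $\mathcal T$, formed from the other three. Hölder's inequality and (8) give
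$$\Lambda\le J^C\prod_l\|f_l\|_{\vartheta_l}\quad\text{for}\quad\vartheta=\pm\big(\tfrac12-\tfrac1q\big)(1_{\mathsf S}-1_{\mathsf S^c}).\tag{9}$$

Let $s=(1,-1,1,-1,1,-1)$. The vectors $1_{\mathsf S}-1_{\mathsf S^c}$ are $s-2e_\alpha+2e_\beta$, with $\alpha$ odd and $\beta$ even. Their mean is $s/3$, so they span the hyperplane $\sum_l\vartheta_l=0$. By multilinear interpolation, (9) holds in a neighbourhood of $0$ in this hyperplane. Taking $\vartheta=\theta(e_i-e_6)$ proves (7) for some $\theta_0>0$.

*Time dependence.* Expand $a^l=\sum_\tau e^{i\tau t}f^l_\tau$, with $f^l_\tau$ supported on the modes of $a^l$. For each choice of time frequencies, at most $2^{5J}$ values of $\Omega$ occur. By (6), integrating in time and summing in $\Omega$ costs a factor $CJ$. Summing over the time frequencies proves the lemma. ∎

#### 3.1.2 Proof of Lemma 2

Write $P(j)$ for the three properties together, and define
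$$S_j=\{k:\ |a_k(t_1)|>2^{-j}\ \text{ or }\ \sup_\tau|G_\tau(k)|>2^{-j}\}.$$
These sets increase with $j$, and $a$ vanishes outside their union. Property (a$_j$) gives $|S_j|\le2^{8j}$.

**Truncation.** Suppose that $J\ge j_0$ and that $P(j)$ holds for all $j\ge J$. We claim that, for $\theta_0/\log J\le\theta\le\theta_0$,
$$\|1_{S_J}a\|_{\mathcal A_0}\le CJ^2,\qquad\|1_{S_J^c}a\|_{\mathcal A_\theta}+\|F_m(a)-F_m(1_{S_J}a)\|_{\mathcal B_\theta}\le2^{-3\theta J/2}.\tag{10}$$
Integrating the Fourier series of $1_{I_0}\dot a$ gives
$$a(t)=a(t_1)+\frac1{2\pi}\sum_\tau G_\tau\int_{t_1}^te^{i\tau s}ds .$$
Let $j\ge J$, $D\subset S_{j+1}$ and $0\le\vartheta\le\theta_0$. At most $2^{70j}$ values of $\tau$ have $\|G_\tau\|_{\ell^\infty}>2^{-10j}$. For $n\ge10j$, at most $2^{7(n+1)}$ values have $2^{-n-1}<\|G_\tau\|_{\ell^\infty}\le2^{-n}$, and each of these satisfies $\|1_DG_\tau\|_0\le2^{4j+4-n}$. By (6),
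$$\|1_Da\|_{\mathcal A_\vartheta}\le\|1_Da(t_1)\|_\vartheta+Cj\sup_\tau\|1_DG_\tau\|_\vartheta+Cj2^{-6j}.$$
Outside $S_j$, all entries of $a(t_1)$ and $G_\tau$ are at most $2^{-j}$. Together with (b$_{j+1}$), this yields
$$\|1_{S_{j+1}}a\|_{\mathcal A_0}\le Cj^2,\qquad\|1_{S_{j+1}\setminus S_j}a\|_{\mathcal A_\theta}\le Cj^22^{-2\theta j}.$$
Every term of $F_m(1_{S_{j+1}}a)-F_m(1_{S_j}a)$ contains a factor $1_{S_{j+1}\setminus S_j}a$. By Lemma 1, this difference has $\mathcal B_\theta$ norm at most $j^C2^{-2\theta j}$. Summing over $j\ge J$ gives (10), since $j_0$ is large.

**Downward induction.** Assume for now that
$$\|1_{|k|>K}\,a(t)\|_0\le2\varepsilon\quad\text{on }I_0.\tag{11}$$
Smoothness gives $|G_\tau(k)|\le C_a\langle k\rangle^{-2}\langle\tau\rangle^{-1}$ and $\sup_t\|a(t)\|_{\ell^1}\le C_a$. So $P(j)$ holds for all sufficiently large $j$, depending on $a$.

Let $j\ge j_0$, and suppose that $P(j')$ holds for all $j'>j$. Put $\kappa=\lceil10/\theta_0\rceil$, $J=\kappa j$ and $b=1_{S_J}a$. By (10),
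$$i\mu\dot a=F_m(b)+R,\qquad\|R\|_{\mathcal B_{\theta_0}}\le2^{-10j}.$$
On any set of at most $2^{8j}$ modes, the time integrals of $e^{-i\tau t}R$ therefore have $\ell^1$ norm at most $2^{-2j}$.

If $|I|\le1/j$, property (c$_J$) gives $\|Eb\|_{L^6(I)}\le\kappa\delta$. We may assume $Mj_0^{-1/3}\le\delta^2$. Then (5) gives
$$\|EF_m(b)\|_{L^{6/5}(I)}\le C(\kappa\delta)^5.\tag{12}$$

*Property (c$_j$).* Apply (4), (11) and (12), and estimate the free evolution of the modes $|k|\le K$ in $L^\infty$. We obtain
$$\|E(1_Sa)\|_{L^6(I)}\le C\varepsilon+C\big((K+1)M\big)^{1/2}j^{-1/6}+C(\kappa\delta)^5+2^{-2j}.$$
This is at most $\delta$ if $c_0$ is small, then $\delta$ is small, and then $j_0$ is large.

*Property (b$_j$).* Split $I_0$ into at most $j$ intervals of length at most $1/j$. Applying (4) to $e^{-i\tau t}F_m(b)$ on each gives
$$\|1_SG_\tau\|_0\le Cj(\kappa\delta)^5+2^{-2j}\le j.$$

*Property (a$_j$).* Up to a constant factor and an error of size $2^{-10j}$, $G_\tau(k)$ is the Fourier coefficient at $(k,\tau-k^2)$ of the function $1_{I_0}EF_m(b)$ on $\mathbb T^2$. By (12) and the Hausdorff–Young inequality, these coefficients have $\ell^6$ norm at most $Cj$. So the set in (a$_j$) has at most $(Cj2^{j})^6\le2^{7j}$ elements.

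This completes the induction.

**Removing (11).** Take $j=j_0$ and $S=[-K,K]\cap\mathbb Z$. By (4) and (12),
$$\|1_S(a(t)-a(t'))\|_0\le C(\kappa\delta)^5+2^{-2j_0},\qquad t,t'\in I_0.$$
By conservation of mass, $\|1_{|k|>K}\,a\|_0^2$ varies by at most
$$2M^{1/2}\big(C(\kappa\delta)^5+2^{-2j_0}\big)\le\varepsilon^2/2 .$$
So (11) improves to $\sqrt{3/2}\,\varepsilon$ on every subinterval that contains $t_*$ and on which (11) holds. By continuity, (11) holds on all of $I_0$. ∎

#### 3.1.3 Proof of Lemma 3

Let $w=a-\tilde a$. Put $\theta(J)=\theta_0/\log J$ and $\varphi(J)=J\theta(J)$.

**One time step.** Let $J\ge j_0$ be large, and suppose that $|m-\tilde m|\le2^{-J}$. Let $I\subset I_0$ have length at most $1/J$, and let $s_0$ be an endpoint of $I$. We claim that
$$\sup_I\|w\|_{\theta(J)}\le C\big(\|w(s_0)\|_{\theta(J)}+2^{-\varphi(J)}\big),\tag{13}$$
with $C$ independent of $J$.

Write $\theta=\theta(J)$, $b=1_{S_J}a$, $\tilde b=1_{\tilde S_J}\tilde a$ and $S=S_J\cup\tilde S_J$. Outside $S$, estimate (13) follows from (10).

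By multilinearity, $F_m(b)-F_m(\tilde b)=L(b-\tilde b)$. Here $Lh$ is a sum of terms $\mathcal N_5$ and $6m\mathcal N_3$, each with one argument $h$ and the others equal to $b$ or $\tilde b$. For $h$ supported in $S$ define the real-linear operator
$$\mathcal Lh(t)=-i\mu\,1_S\int_{s_0}^tLh(s)\,ds .$$
By Lemma 1 and (10),
$$\|\mathcal Lh\|_{\mathcal A_\vartheta}\le J^{C_2}\|h\|_{\mathcal A_\vartheta},\qquad0\le\vartheta\le\theta_0.\tag{14}$$
Since $m\le M\le J$, the exponent $C_2$ depends only on the constants in (H). By (4), (5) and (c$_J$),
$$\sup_I\|\mathcal Lh\|_0+\|E\mathcal Lh\|_{L^6(I)}\le\beta\|Eh\|_{L^6(I)},\qquad\beta=C\delta^4.\tag{15}$$

Subtracting the two equations gives
$$1_Sw=1_Sw(s_0)+g+\mathcal L(1_Sw).\tag{16}$$
The remainder $g$ collects three kinds of terms:

- the time integrals of the two truncation errors in (10);
- the time integral of $6(m-\tilde m)\mathcal N_3(\tilde b)$;
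- the term $\mathcal L(b-\tilde b-1_Sw)$.

By (10), (14) and Lemma 1, $\|g\|_{\mathcal A_\theta}\le2^{-\varphi(J)}$ for large $J$.

Fix $t\in I$, $\tau\in\mathbb Z$ and $n\ge0$, and consider the map $f\mapsto\big(\mathcal L^n(e^{i\tau\cdot}f)\big)(t)$ on sequences supported in $S$. Its operator norm for $\|\cdot\|_0$ is at most $C\beta^n$, by (4) and (15). Its operator norm for $\|\cdot\|_{\theta_0}$ is at most $J^{C_2n}$, by (14).

Apply the Riesz–Thorin theorem to its linear and antilinear parts, with parameter $\theta/\theta_0=1/\log J\le1/2$. The operator norm for $\|\cdot\|_\theta$ is then at most
$$C\big(\beta^{1/2}e^{C_2}\big)^n\le C2^{-n},$$
because $\delta$ is small. Summing over time frequencies gives
$$\sup_I\|\mathcal L^nh\|_\theta\le C2^{-n}\|h\|_{\mathcal A_\theta}.$$
Iterating (16) proves (13).

**The iteration.** Suppose that $\|w(s_0)\|_{\theta(J)}\le2^{-\varphi(J)}$. We have $\varphi'(J)\ge\theta_0/(2\log J)$, and $\theta(J)$ decreases with $J$. So there is a constant $C_3$ such that (13) implies
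$$\sup_I\|w\|_{\theta(J')}\le2^{-\varphi(J')},\qquad J'=J-\lceil C_3\log J\rceil .$$
The available length of this step satisfies
$$\frac1J\ge c\int_{J'}^J\frac{dy}{y\log y}.$$

Given $\gamma$, choose a large $J_2\ge j_0$ with $2^{-\varphi(J_2)}\le\gamma$. Then choose $J_1$ with $c\int_{2J_2}^{J_1}dy/(y\log y)>1$. If $\gamma'$ is small enough, then $|m-\tilde m|\le2^{-J_1}$ and
$$\|w(t_0)\|_{\theta(J_1)}\le2M^{1/2}(\gamma')^{2\theta(J_1)}\le2^{-\varphi(J_1)}.$$
Starting from $t_0$ in each time direction, the steps cover $I_0$ before $J$ falls below $J_2$. Hence $\|w\|_{\ell^\infty}\le\gamma$ on $I_0$. ∎

#### 3.1.4 Proof of Lemma 4

Here constants may depend on $M$ and $K$. We have
$$\|Ea\|_{L^4}^4=2\|a\|_0^4-\|a\|_{\ell^4}^4+\sum_{h,h'\ne0}e^{2ihh't}Q_{h,h'}(a,a,a,a),$$
where
$$Q_{h,h'}(f_1,\dots,f_4)=\sum_kf_1(k+h)\overline{f_2(k)}f_3(k+h')\overline{f_4(k+h+h')}.$$
Each term is continuous on $\ell^2$. So it suffices to show that the time integral of the sum over $|hh'|>R$ tends to zero as $R\to\infty$, uniformly over admissible solutions.

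By (b$_j$), the $n$-th largest entry of $G_\tau$ is at most $Cn^{-1/2}\log(2+n)$. Hence $\sup_\tau\|G_\tau\|_{\ell^{5/2}}\le C$. By (a$_j$) and (b$_{j_0}$), $\sum_\tau\|G_\tau\|_{\ell^8}^8\le C$. Hölder's inequality gives $\|G_\tau\|_{\ell^{8/3}}\le C\|G_\tau\|_{\ell^8}^{1/11}$, so these norms form a bounded sequence in $\ell^{88}_\tau$. With $\sigma=1/100$, we can therefore write
$$a=\sum_\tau e^{i\tau t}f_\tau,\qquad\sum_\tau\langle\tau\rangle^\sigma\|f_\tau\|_{\ell^{8/3}}\le C.\tag{17}$$

Apply Cauchy–Schwarz to $Q$ with the two pairings $(12)(34)$ and $(14)(23)$. This gives $|Q_{h,h'}|\le\min\{\alpha(h),\alpha'(h')\}$, where $\alpha$ and $\alpha'$ have $\ell^1$ norm at most $\prod_l\|f_l\|_{\ell^2}$. Thus $\|Q\|_{\ell^2}\le\prod_l\|f_l\|_{\ell^2}$. Also $\|Q\|_{\ell^\infty}\le\prod_l\|f_l\|_{\ell^4}$. By interpolation,
$$\|Q\|_{\ell^4}\le\prod_l\|f_l\|_{\ell^{8/3}}.$$
Finally, the divisor bound gives, for every integer $\omega$,
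$$\sum_{|hh'|>R}\langle2hh'+\omega\rangle^{-4/3}\le CR^{-\sigma/4}\langle\omega\rangle^{\sigma/2}.$$
Insert (17), integrate in time, and apply Hölder's inequality in $(h,h')$. The tail is at most $CR^{-3\sigma/16}$. ∎

## 4. Proof of Proposition 1

The sum is invariant under affine maps, so we may assume $A_l\subset\{1,\dots,N\}$. Let $d$ denote the divisor function. Given $z$, a triple is determined by the factorisation of $m$. So the value of $r$ attached to a triple is at most $2d(|k_1-k_2|)\,d(|k_3-k_2|)$. Therefore
$$\sum_z\sum_{m\ne0}r(z,m)^q\le C\sum_{\substack{k_l\in A_l\\ k_2\ne k_1,k_3}}\big(d(|k_1-k_2|)\,d(|k_3-k_2|)\big)^{q-1}.$$
Apply Hölder's inequality with exponent $1/\sigma$, and use the classical bound $\sum_{n\le N}d(n)^s\le C_sN\log^{C_s}(2+N)$. The right side is at most
$$C\big(|A_1||A_2||A_3|\big)^{1-\sigma}N^{3\sigma}\log^C(2+N),$$
which is the first assertion.

For the second, take $n$ distinct triples with the same $z$ and the same $m\ne0$. Let $A_l$ be the set of their $l$-th entries. Then $|A_l|\le n$, while the left side of (H) is at least $n^{2+\eta}$. Letting $n\to\infty$ gives $\eta\le1$. ∎

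## References

1. J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I, *Geom. Funct. Anal.* 3 (1993).
2. M. Bravin, L. Vega, On the one dimensional cubic NLS in a critical space, arXiv, 2021.
3. M. Christ, J. Colliander, T. Tao, Instability of the periodic nonlinear Schrödinger equation, arXiv, 2003.
4. M. Christ, A. Kiselev, Maximal functions associated to filtrations, *J. Funct. Anal.* 179 (2001).
5. A. Cushman, C. Demeter, S. Wu, Near optimal three-fold additive energy bound for points on convex curves, arXiv:2608.12316.
6. Y. Deng, C. Fan, S. Guo, Z. Guo, Y. Luo, Sharp Strichartz estimates on the one-dimensional torus, arXiv:2609.18670.
7. B. Dodson, Global well-posedness for the mass-critical nonlinear Schrödinger equation on $\mathbb T$, arXiv:2607.02257.
8. M. Christ, Power series solution of a nonlinear Schrödinger equation, *Ann. of Math. Stud.* 163 (2007).
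9. A. Grünrock, S. Herr, Low regularity local well-posedness of the derivative nonlinear Schrödinger equation with periodic initial data, *SIAM J. Math. Anal.* 39 (2008).
10. S. Herr, B. Kwak, Strichartz estimates and global well-posedness of the cubic NLS on $\mathbb T^2$, arXiv:2309.14275.
11. N. Kishimoto, Remark on the periodic mass critical nonlinear Schrödinger equation, *Proc. Amer. Math. Soc.* 142 (2014).
12. Z. K. Li, P.-L. Yung, An improved high-low method for the parabola, arXiv:2609.33949.
13. N. Skouloudis, J. Yu, Strichartz estimates and small-mass global well-posedness for the periodic quintic NLS in 1D, arXiv:2606.00389.
14. F. Xu, B. Yang, L. Zhang, Sharp Strichartz estimates and global well-posedness for the periodic quintic nonlinear Schrödinger equation, arXiv:2612.46708.
15. V. I. Yudovich, Uniqueness theorem for the basic nonstationary problem in the dynamics of an ideal incompressible fluid, *Math. Res. Lett.* 2 (1995).
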